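\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Int}{int}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Lorenz flows and the modular surface]{Lorenz flows and the modular surface: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti and Pinsky extended the geometric Lorenz model to a family of flows on the three sphere. They showed that, past a heteroclinic bifurcation, these flows are equivalent to completions of the geodesic flow of the modular surface. We give an elementary proof of their theorem. The family is written in coordinates, and the equivalence is built directly: we conjugate the return maps, and then extend a homeomorphism from a pair of pants to a sphere.
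\end{abstract}
\maketitle

\section{Introduction}

For special values of the parameters, the singular points of the Lorenz equations are joined by heteroclinic orbits, which close up through infinity into a trefoil \cite{Pin17,Pin23}. The complement of a trefoil also carries the geodesic flow of the modular surface, and Ghys \cite{Ghys} showed that its periodic orbits are the Lorenz knots. Bonatti and Pinsky \cite{BP} turned this coincidence of knots into an equivalence of flows, for a suitable geometric model of the equations. Our aim is to give a simpler proof of their result.

As in \cite{Ghys,BP}, the cusp of the modular surface is first opened into a funnel. This gives a hyperbolic orbifold $M_l$, whose compact convex core $\overline M_l$ is bounded by a geodesic of length $l>0$. We write $\varphi_{\Mod}$ for the geodesic flow on $T^1\overline M_l$. A \emph{completion} of $\varphi_{\Mod}$ is a smooth flow which extends it to a three sphere obtained by gluing a solid torus to $T^1\overline M_l$. An \emph{equivalence} of flows is a homeomorphism taking oriented orbits to oriented orbits.

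The Lorenz flow and the modular flow have the following return map in common.

\begin{definition}
Let $R=I\times J$ be a rectangle, let $I^-<I^+$ be disjoint closed intervals in $\Int I$, and let $V=(I^-\cup I^+)\times J$. A \emph{fake horseshoe} is a smooth embedding $P\colon V\to I\times\Int J$ of the form
\[
P(x,y)=(f(x),G(x,y)),\qquad f(I^\pm)=I,\quad f'>1,\quad 0<\partial_yG<1,
\]
such that $P(I^+\times J)$ lies above $P(I^-\times J)$. When $P$ is a return map, the orbits of its two fixed points are the \emph{corner orbits}.
\end{definition}

\begin{definition}
A \emph{marked horseshoe flow} is a smooth complete flow on a three manifold $M$, with a hyperbolic source $\alpha$, a transverse rectangle $R$, and two orbits $c_\pm\subset W^u(\alpha)\setminus\{\alpha\}$ missing $R$, such that:
\begin{enumerate}
\item[(a)] the first return map to $R$ is a fake horseshoe, with smooth return time;
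\item[(b)] every orbit outside $W^u(\alpha)$ meets $R$ at arbitrarily negative times;
\item[(c)] neither corner orbit is contractible in $M\setminus(c_-\cup\{\alpha\}\cup c_+)$.
\end{enumerate}
\end{definition}

Our tool is the following statement.

\begin{theorem}\label{thm:unique}
Any two marked horseshoe flows are equivalent, by a homeomorphism which respects the source and the set $c_-\cup c_+$.
\end{theorem}

From it we deduce the theorem of Bonatti and Pinsky.

\begin{theorem}\label{thm:main}
There is a smooth family $\{X_r\}_{r\in[-1,1]}$ of flows on $S^3$, extending the geometric Lorenz model, with the following properties.
\begin{enumerate}
\item For $r<0$ the flow $X_r$ is singular Axiom A. Its chain recurrent set consists of a Lorenz attractor, a source, two sinks and two periodic saddles.
\item For $r>0$ the flow $X_r$ has an invariant $C^1$ trefoil $K_r$ through its four singular points. On $S^3\setminus K_r$ it is equivalent to the geodesic flow on $T^1M_l$, and on a compact exterior $N_r$ of $K_r$ it is equivalent to $\varphi_{\Mod}$. On all of $S^3$ it is equivalent to a completion of $\varphi_{\Mod}$.
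\end{enumerate}
\end{theorem}

Theorem~\ref{thm:construction} describes the dynamics for every $r$, including $r=0$. Together the two statements contain the main theorem of \cite{BP}, in its precise form given there by Theorem~2.1 and Corollary~3.3.

The proof in \cite{BP} rests on the theorem of B\'eguin and Bonatti \cite{BB} that a hyperbolic basic set has a unique model. It also uses structural stability, the construction of a Birkhoff torus around the knot, and Ghys's computation of the slope of the boundary orbits. We need none of these. The simplification comes from looking only at the past of each orbit. Once the unstable manifold of the saddle and the two sinks are removed, every orbit comes from the source or from the horseshoe. The two kinds of behaviour are matched along a pair of pants in a small sphere around the source. The knot type and the slope come out as consequences.

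Several ingredients are borrowed. Filling in the wandering orbits by discs is the idea behind the models of \cite{BB} (see also \cite{Yu}). The entrance set of the Lorenz template is described by Sullivan \cite{Sul}, and that of the fake horseshoe by Paulet \cite[Example 9.24]{Pau}. The section for the geodesic flow is classical \cite{Ser,Ghys}. The bifurcation at $r=0$ goes back to \cite{ABS}, and the interval map \eqref{eq:f} occurs in the piecewise linear model of \cite{BBB}. Extending an equivalence along the levels of a Lyapunov function is a standard device for gradient-like flows \cite{Fle}.

In Section~\ref{sec:model} we construct $X_r$ and prove Theorem~\ref{thm:unique}. In Section~\ref{sec:modular} we treat the geodesic flow and prove Theorem~\ref{thm:main}.

\section{An explicit geometric model}\label{sec:model}

A geometric Lorenz model \cite{ABS,GW} has a linear saddle with eigenvalues $\lambda_3<\lambda_2<0<\lambda_1+\lambda_2$, and a rectangular section. The return map contracts the vertical segments, and permutes them by an interval map with one discontinuity and slope larger than $\sqrt2$. We start from a flow whose two wings do not communicate, and push each wing across the other just before it returns to the section. Everything is symmetric under $(x,y,z)\mapsto(-x,-y,z)$, so we often describe only the side $x>0$.

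\medskip\noindent\emph{A planar flow.}
Let $\nu=9/10$. Let $\chi\colon\R\to[0,1]$ be smooth and even, equal to $0$ near $0$ and to $1$ outside $[-\frac12,\frac12]$. Put $u(z)=1-z\chi(z)$ and $v(x)=x^2\chi(x)/9$, and consider the vector field $Z$ given by
\[
\dot x=x\,u(z),\qquad \dot z=\nu\,(v(x)-z).
\]
It has a linear saddle at the origin, with eigenvalues $1$ and $-\nu$, and two foci $(\pm3,1)$, whose eigenvalues have real part $-\nu/2$. On the half plane $x>0$ the function
\[
\nu\int_3^x\frac{v(s)-1}{s}\,ds-\int_1^z u(s)\,ds
\]
is proper. Its derivative along $Z$ is $\nu(z-1)u(z)$, which is negative off the line $z=1$. Hence the orbits in this half plane spiral into the focus.

They cross the line $z=1$ downwards exactly where $0<x<3$. Call the piece of orbit between two such crossings a \emph{turn}. The return map $f_*$ of $(0,3)$ is increasing, and $f_*(x)>x$. Since $\dot x$ has the sign of $1-z$, the abscissa along a turn is smallest at its start. The duration of a turn is bounded below. A turn starting at a small $x$ obeys $\dot z=-\nu z$ until it has passed the saddle. It therefore lasts $\log(1/x)+O(1)$, and $f_*(x)=F(x^\nu)$ with $F$ smooth near $0$, $F(0)>0$ and $F'(0)>0$.

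\medskip\noindent\emph{The interval map.}
Let $a=1+r/10$, and put
\begin{equation}\label{eq:f}
f_r(x)=(1+a)x^\nu-a\qquad\text{for }0<x\le 6/5 .
\end{equation}
On this interval $f_r'>\sqrt2$, $f_r(0^+)=-a$ and $f_r(1)=1$. Extend $f_r$ to $(0,3)$ so that $f_r'>0$, $f_r(x)>x$ for $x>1$, and $f_r=f_*$ near $3$. For $x<0$ let $f_r$ and $f_*$ be odd.

Near $0^+$ both maps are smooth functions of $x^\nu$ with positive derivative. Thus $f_r=g_r\circ f_*$ on $(0,3)$, for a diffeomorphism $g_r$ of $(-3,3)$. We choose $f_r$ and $g_r$ smoothly in $r$, with $g_r$ equal to the identity outside $(-x_1,x_1)$ for a fixed $x_1\in(2,3)$.

\medskip\noindent\emph{The third coordinate.}
Let $b\colon\R\to[-1,1]$ be smooth and odd, with $b=0$ near $0$ and $b(x)=1$ for $x\ge\frac12\min(F(0),1)$. Take two small discs around the foci, which are missed by the turns starting in $[-x_1,x_1]$. Let $\mu(x,z)\in[\mu_0,\mu_1]$ be smooth, equal to a large constant $\mu_1$ outside these discs, and to a constant $\mu_0\in(0,\nu/2)$ near the foci. Let $X$ be the vector field on $\R^3$ obtained by adding to $Z$ the equation
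\[
\dot y=\mu(x,z)\,(b(x)-y).
\]
It has a saddle $\sigma$ of Lorenz type at the origin, and two sinks $\omega^\pm=(\pm3,\pm1,1)$ which attract the half spaces $\pm x>0$.

The return map of $X$ to $\Sigma=\{z=1,\ |x|<3\}$ is defined for $x\neq0$. It has the form $(f_*(x),G(x,y))$, where:
\begin{enumerate}
\item[(G1)] $G(x,\cdot)$ is affine, increasing and uniformly contracting, and maps $[-1,1]$ into itself;
\item[(G2)] $G(x,1)=1$ for $x\ge1$;
\item[(G3)] $|G(x,y)-1|<\frac12$ for $0<x\le x_1$ and $|y|\le2$.
\end{enumerate}
Property (G2) holds because these turns stay in $\{b=1\}$. Property (G3) holds for large $\mu_1$, because every turn ends with a definite amount of time in $\{b=1\}$.

\medskip\noindent\emph{Crossing the wings.}
Let $\Phi_r$ be a diffeomorphism of $\Sigma$ which preserves $y$, is supported in $[-x_1,x_1]\times[-2,2]$, and acts on $x$ by $g_r(x)$ when $|y-1|\le\frac12$ and by $-g_r(-x)$ when $|y+1|\le\frac12$. On the other horizontal lines we use convex combinations with the identity. Insert the linear isotopy from the identity to $\Phi_r$ in a thin flow box ending on $\Sigma$. The orbit which used to arrive at $p\in\Sigma$ now arrives, at the same time, at $\Phi_r(p)$. This defines $X_r$. By (G3), its return map on the strip $|y|\le2$ is
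\[
P_r(x,y)=(f_r(x),G(x,y)).
\]
The fixed points $\pm(1,1)$ give two periodic saddles $\gamma^\pm$. We write $W^u_\pm(\sigma)$ for the separatrix of $\sigma$ which first meets $\Sigma$ at $x=\pm a$.

\medskip\noindent\emph{The source.}
The function $Q=\frac\nu9x^2+y^2+(z-2)^2$ satisfies
\[
\tfrac12\dot Q\le-\tfrac{\nu}{18}x^2-\mu_0y^2-\nu z^2+O(1+|y|+|z|).
\]
So $X_r$ enters a large ellipsoid $\{Q\le\mathrm{const}\}$. We replace the outside of this ellipsoid by a ball with a radial source $\alpha$, and obtain a flow on $S^3$. The half lines $\{(\pm3,y,1):\pm y>1\}$ become orbits $c_\pm$ from $\alpha$ to $\omega^\pm$. We choose the gluing so that they leave $\alpha$ in opposite directions.

\begin{theorem}\label{thm:construction}
If $\mu_1$ is large enough, the family $X_r$ has the following properties.
\begin{itemize}
\item For $r<0$, the chain recurrence classes are $\alpha$, $\omega^\pm$, $\gamma^\pm$ and a singular hyperbolic Lorenz attractor $\Lambda_r$.
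\item For $r=0$, they are $\alpha$, $\omega^\pm$ and a singular hyperbolic class $\Lambda_0$ containing $\sigma$ and $\gamma^\pm$. Moreover $W^u_\pm(\sigma)\subset W^s(\gamma^\pm)$, and $W^u(\gamma^\pm)$ meets $W^s(\sigma)$ transversally.
\item For $r>0$, they are $\alpha$, $\omega^\pm$, $\sigma$ and a hyperbolic basic set $\Lambda_r$, the suspension of a fake horseshoe with corner orbits $\gamma^\pm$. Moreover $W^u_\pm(\sigma)\subset W^s(\omega^\pm)$. With $A=W^u(\sigma)\cup\{\omega^-,\omega^+\}$, the set
\[
K_r=A\cup c_-\cup\{\alpha\}\cup c_+
\]
is an invariant $C^1$ knot.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega=S^3\setminus W^u(\alpha)$. We use Conley's criterion \cite{Con} in the following form. Suppose that $\Omega$ contains a finite ordered list of disjoint compact invariant sets, and that every other orbit in $\Omega$ goes from one of them to a later one. Then every chain recurrence class other than $\alpha$ lies in one of these sets.

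Take an orbit in $\Omega$ which is not a sink. If it does not meet $\Sigma$ before some time, its past is a bounded orbit of $X$. Its backward limit set contains no sink, so it lies in the plane $x=0$, where the only compact invariant set is $\sigma$. The orbit is then in $W^u(\sigma)$. Otherwise it crosses $\Sigma$ at arbitrarily negative times. In both cases all its crossings satisfy $|y|\le1$, by (G1). The dynamics in $\Omega$ can therefore be read from $f_r$. Note that after a crossing with $\pm x>1$ the orbit tends to $\omega^\pm$.

\smallskip\noindent\underline{For $r\le0$:}
The interval $[-a,a]$ is forward invariant. Let $\Lambda_r$ be the compact set formed by the orbits in $\Omega\setminus\{\omega^\pm\}$ which cross $\Sigma$ only in $|x|\le a$. A point with $\pm x>a$ has a single backward orbit under $f_r$, and this converges to $\pm1$. So all the remaining orbits lie in $W^u(\gamma^\pm)$. Apart from $\gamma^\pm$ itself, they go to $\omega^\pm$ if $|x|>1$, and to $\Lambda_r$ if $|x|<1$. Conley's criterion applies.

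If $r<0$ and $a<x_0<1$, then $P_r$ maps $[-x_0,x_0]\times[-2,2]$ into its interior, and we have a classical geometric model with attractor $\Lambda_r$. Such an attractor is transitive, with dense periodic orbits, because the slope exceeds $\sqrt2$ \cite{Wil,GW,AP}. If $r=0$, both branches of $f_0$ on $[-1,1]$ are onto, so every finite itinerary occurs. Since $f_0$ expands and $G$ contracts, $\Lambda_0$ is transitive too.

To check singular hyperbolicity, regard the passage through the flow box as an instantaneous jump by $\Phi_r$. This changes derivatives only by bounded factors. Along $\Lambda_r$ the direction $\partial_y$ is then invariant, and is contracted by $e^{-\mu_1t}$. The derivative on the quotient plane depends only on $Z$ and $g_r$, so its exponential rates are bounded independently of $\mu_1$. For large $\mu_1$ the direction $\partial_y$ is thus dominated, and has an invariant complement $E^{cu}$. A turn multiplies the area $dx\wedge dt$ by $f_r'(x)\ge\sqrt2\,|x|^{-1/10}$ and lasts $\log(1/|x|)+O(1)$, while near $\sigma$ area grows like $e^{(1-\nu)t}$. Hence area in $E^{cu}$ is uniformly expanded.

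When $r=0$, the separatrix $W^u_\pm(\sigma)$ meets the segment $x=\pm1$, $|y|\le2$, which lies in $W^s(\gamma^\pm)$. In the strip $|y|\le2$ the manifold $W^s(\sigma)$ consists of vertical segments. The curves of $W^u(\gamma^\pm)$ reach $x=0$, and are nowhere vertical because $P_0$ preserves the vertical direction. This gives the transverse intersections.

\smallskip\noindent\underline{For $r>0$:}
Fix $1<x_0<a$, and let $R=[-x_0,x_0]\times[-2,2]$. A point of $R$ with $x=0$ tends to $\sigma$. A point with $|f_r(x)|>x_0$ tends to a sink and never returns to $R$. The remaining points form two vertical strips, on which $P_r$ is a fake horseshoe by (G1) and (G3). Its derivative is triangular, with diagonal entries $f_r'>1>\partial_yG$. So the orbits which always return to $R$ form a hyperbolic basic set $\Lambda_r$, coded by the full shift on two symbols.

As $a>x_0$, the separatrix $W^u_\pm(\sigma)$ misses $R$ and tends to $\omega^\pm$. A backward orbit of $f_r$ cannot remain in $|x|>x_0$, since it would converge to $\pm1$. Hence
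\begin{equation}\label{eq:past}
\text{every orbit in $\Omega\setminus A$ meets $R$ at arbitrarily negative times.}
\end{equation}
Such an orbit comes from $\Lambda_r$, and Conley's criterion applies to the list $\Lambda_r,\sigma,\omega^\pm$.

The separatrix $W^u_+(\sigma)$ first crosses $\Sigma$ with $y<0$. By (G1) and (G2) all its later crossings have $y<1$. Since $\mu_0<\nu/2$, it reaches $\omega^+$ tangentially to the $y$ direction, from the side $y<1$. The orbit $c_+$ arrives from the opposite side. So $K_r$ is $C^1$ at the sinks, and it is $C^1$ at $\sigma$ and $\alpha$ by construction.
\end{proof}

\subsection{Removing the attracting arc}

We now verify that $X_r$ falls under Theorem~\ref{thm:unique}, and then prove that theorem.

\begin{lemma}\label{lem:lorenz}
For $r>0$, the restriction of $X_r$ to $S^3\setminus A$ is a marked horseshoe flow.
\end{lemma}

\begin{proof}
We have seen (a), and (b) is \eqref{eq:past}. The field $X_r$ is tangent to the half plane $\{y=1,\ x\ge1\}$, which contains $\gamma^+$. So $\gamma^+$ bounds an invariant disc there. This disc contains a singular point, which can only be $\omega^+$. Being compact and invariant, it misses the orbits coming from $\alpha$ or $\sigma$. Hence $K_r$ meets it only at $\omega^+$, and does so transversally. Thus $\gamma^+$ links $K_r$ once, and likewise $\gamma^-$. This gives (c).
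\end{proof}

\begin{lemma}\label{lem:conj}
Given fake horseshoes $P_1$ and $P_2$, there is a homeomorphism $h\colon R_1\to R_2$ which takes vertical segments to vertical segments and each side to the corresponding side, with $h(V_1)=V_2$ and $h\circ P_1=P_2\circ h$.
\end{lemma}

\begin{proof}
Consider the continuous maps $h_0\colon I_1\to I_2$ which respect the endpoints. Replace $h_0$ on $I_1^\pm$ by $(f_2|_{I_2^\pm})^{-1}\circ h_0\circ f_1$, and on each of the three complementary intervals by the increasing affine map onto the corresponding interval. This operator is a contraction for the uniform distance. Let $h_0$ be its fixed point.

Next consider the continuous maps $h\colon R_1\to R_2$ which have first coordinate $h_0(x)$ and respect the top and the bottom. Replace $h$ on $P_1(V_1)$ by $P_2\circ h\circ P_1^{-1}$. On each of the three remaining segments of the vertical over $x$, replace it by the increasing affine map onto the corresponding segment over $h_0(x)$. This is again a contraction, and its fixed point $h$ satisfies $h\circ P_1=P_2\circ h$.

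Exchanging the indices gives a map $h'$. The composition $h'\circ h$ is the fixed point for the pair $(P_1,P_1)$, so it is the identity. The same holds for $h\circ h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\phi_1,\phi_2$ be the two flows. We omit the index in statements that hold for both.

\smallskip\noindent\emph{The orbits through $R$.}
The orbit segments from $V$ to $P(V)$ are disjoint except at their ends. After a change of speed supported in a compact set, we may therefore assume that the return time is identically $1$. Let $U$ be the union of the orbits which meet $R$. With $h$ as in Lemma~\ref{lem:conj}, the formula
\begin{equation}\label{eq:H1}
H(\phi_1^t(p))=\phi_2^t(h(p)),\qquad p\in R_1,\ t\in\R,
\end{equation}
defines a bijection $U_1\to U_2$. It is a homeomorphism between the open sets swept out by $\Int R_1$ and $\Int R_2$.

\smallskip\noindent\emph{The pair of pants.}
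Let $S$ be a small sphere around $\alpha$, transverse to the flow, and let $\Pi=S\cap U$. The closure $E$ of $R\setminus P(V)$ consists of three horizontal strips. The orbit of a point of $E$ meets $R$ at most once in the past, so by (b) it crosses $S$. This gives a continuous projection $\pi\colon E\to S$ along the orbits. Its image is $\Pi$, since the first visit of an orbit to $R$ lies in $E$. The only identifications made by $\pi$ are $p\sim P(p)$, for $p$ in one of the four horizontal sides of $V$.

Thus the bottom of the upper strip is glued to the part of its own top lying over $I^+$, and this strip becomes an annulus. In the same way the lower strip becomes an annulus, glued along the part of its bottom over $I^-$. The middle strip becomes a band joining the two annuli. So $\Pi$ is a pair of pants, and by the Schoenflies theorem its complement in $S$ consists of three discs. Two of them, $D^+$ and $D^-$, are bounded by the circles of the annuli which do not touch the band. The third, $D^0$, has on its boundary the projections of the top and the bottom of $R$ between $I^-$ and $I^+$.

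We claim that each of $D^\pm$ contains one of the two points $S\cap c_\pm$. Take the vertical segment of the upper strip over the fixed point of $f$ in $I^+$. It projects to a core circle of the upper annulus. Sliding down this vertical to the fixed point of $P$ shows that the circle is freely homotopic in $U$ to a corner orbit. By (c) it must separate the two points in $S$. These points are not in $\Pi$, so one of them is in $D^+$. The same argument applies to $D^-$.

\smallskip\noindent\emph{The orbits from the source.}
The map $h\colon E_1\to E_2$ respects the identifications, so it induces a homeomorphism $k\colon\Pi_1\to\Pi_2$. The times needed to flow from $S$ to $E$ are continuous on $E$. Hence $H(p)=\phi_2^{\tau(p)}(k(p))$ on $\Pi_1$, for a continuous function $\tau$. Extend $k$ over the three discs to a homeomorphism $S_1\to S_2$ which matches the marked points. Extend $\tau$ continuously to $S_1$ by the Tietze theorem. Put
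\begin{equation}\label{eq:H2}
H(\phi_1^t(p))=\phi_2^{t+\tau(p)}(k(p)),\qquad p\in S_1,\ t\in\R,
\end{equation}
and $H(\alpha_1)=\alpha_2$. As $\tau$ is bounded, this is a homeomorphism $W^u(\alpha_1)\to W^u(\alpha_2)$. It maps the part lying in $U_1$ onto the part lying in $U_2$, and agrees there with \eqref{eq:H1}.

An orbit which meets $R$ at arbitrarily negative times passes through $V\cap P(V)\subset\Int R$. By (b), the open set $W^u(\alpha)$ and the open set swept out by $\Int R$ therefore cover $M$. So \eqref{eq:H1} and \eqref{eq:H2} define the required equivalence.
\end{proof}

\begin{remark}
The extension of $k$ over $D^0$ is arbitrary. We use this freedom below.
\end{remark}

\section{The modular surface and its completed geodesic flow}\label{sec:modular}

We have $M_l=\Gamma\backslash\H^2$, where $\Gamma\cong\Z/2*\Z/3$ is generated by a half turn $\iota$ about a point $q$ and a rotation $\rho$ of order three about a point $p$. Let $\ell$ be the geodesic through $q$ perpendicular to $[p,q]$. For the modular group the lines $\ell$, $\rho\ell$, $\rho^{-1}\ell$ bound an ideal triangle. The cusp is opened by moving $p$ away from $q$, and the three lines then have disjoint closures. They bound a region $D$ whose translates tile $\H^2$. The group $\Gamma$ acts simply transitively on the pairs formed by a tile and one of its sides.

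Two lemmas will show that Theorem~\ref{thm:unique} applies.

\begin{lemma}[Classical]\label{lem:section}
The geodesic flow on $T^1M_l$ has a transverse rectangle $R'$ whose first return map is a fake horseshoe. An orbit which does not meet $R'$ at arbitrarily negative times leaves every compact set in the past.
\end{lemma}

\begin{proof}
In the upper half plane let $\ell$ be the imaginary axis, with $D$ on its right and $\iota(\zeta)=-1/\zeta$. The unit vectors on $\ell$ pointing into $D$ form a section, which embeds in $T^1M_l$. Such a vector is determined by the endpoints $\xi^-<0<\xi^+$ of its geodesic. We use the coordinates $(\xi,\eta)=(\xi^+,\iota\xi^-)\in(0,\infty)^2$.

The elements $T_\pm=\rho^{\pm1}\iota$ map $(0,\infty)$ onto the arcs cut off by the two other sides of $D$. These arcs have disjoint compact closures in $(0,\infty)$, and we choose $\rho$ so that the arc of $T_+$ is on the right. A vector returns to the section exactly when $\xi\in T_\pm(0,\infty)$. Since $\iota T_\pm^{-1}\iota=T_\mp$, the return map is
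\[
(\xi,\eta)\longmapsto(T_\pm^{-1}\xi,\;T_\mp\eta).
\]
Each $T_\pm$ is given by a matrix $(m_{ij})$ with positive entries. In the coordinate $\log\xi$ its derivative is
\[
\frac{(m_{11}m_{22}-m_{12}m_{21})\,\xi}{(m_{11}\xi+m_{12})(m_{21}\xi+m_{22})}\in(0,1).
\]
Put $x=\log\xi$ and $y=-\log\eta$. Let $R'=[-n,n]^2$, with $n$ so large that the closures of both arcs lie in $(e^{-n},e^n)$. A point mapped to $|x|>n$ never returns to the section. So the first return map to $R'$ is a fake horseshoe.

Any crossing of the section which is neither the first nor the last on its orbit lies in $R'$. Hence a geodesic which misses $R'$ before some time has a backward ray inside a single tile. This ray leaves every compact set, because $D\to M_l$ is proper.
\end{proof}

\begin{lemma}\label{lem:filling}
The geodesic flow extends smoothly to a closed manifold $\widehat M=T^1M_l\cup K'$, which is the union of $T^1\overline M_l$ and a solid torus with core $K'$. The circle $K'$ consists of a source $\alpha'$, a sink $\omega'$ and two orbits $c'_\pm$. On $\widehat M\setminus\{\omega'\}$ the extension is a marked horseshoe flow.
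\end{lemma}

\begin{proof}
The metric of the funnel is $d\delta^2+\cosh^2\!\delta\,ds^2$, with $\delta\ge0$ and $s\in\R/l\Z$. If $\theta$ is the angle of a unit vector with $\partial_\delta$, the geodesic flow is
\[
\dot\delta=\cos\theta,\qquad \dot s=\frac{\sin\theta}{\cosh\delta},\qquad \dot\theta=-\tanh\delta\,\sin\theta .
\]
In the coordinate $w=e^{-\delta/2+2\pi is/l}$ this becomes
\[
\dot w=w\Bigl(-\frac{\cos\theta}{2}+\frac{4\pi i}{l}\,\frac{|w|^2\sin\theta}{1+|w|^4}\Bigr),\qquad
\dot\theta=-\frac{1-|w|^4}{1+|w|^4}\,\sin\theta ,
\]
which is smooth on the solid torus $|w|\le1$. The circle $K'=\{w=0\}$ contains a hyperbolic sink at $\theta=0$ and a hyperbolic source at $\theta=\pi$.

If an orbit leaves every compact subset of $T^1M_l$ in the past, its backward limit set lies in $K'$ and avoids the sink, so it is $\alpha'$. Thus Lemma~\ref{lem:section} gives (a) and (b). No closed orbit is contractible in $T^1M_l$, because the lifted flow on $T^1\H^2$ has no closed orbit. This gives (c).
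\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is contained in Theorem~\ref{thm:construction}. Let $r>0$.

\smallskip\noindent\emph{The knot complement.}
Theorem~\ref{thm:unique} and Lemmas~\ref{lem:lorenz} and~\ref{lem:filling} give an equivalence
\[
H\colon S^3\setminus A\longrightarrow\widehat M\setminus\{\omega'\}
\]
which maps $S^3\setminus K_r$ onto $T^1M_l$. On the compact set $N_r=H^{-1}(T^1\overline M_l)$, the flow $X_r$ is therefore equivalent to $\varphi_{\Mod}$.

The group of $K_r$ is $\pi_1(T^1M_l)$, a central extension of $\Z/2*\Z/3$ by $\Z$. A nontrivial knot whose group has a nontrivial centre is a torus knot \cite{BZ}. The group of the $(m,n)$ torus knot modulo its centre is $\Z/m*\Z/n$. So $K_r$ is a trefoil.

It remains to put $A$ back, which we do by exchanging a ball around $\omega'$ for a ball around $A$.

\smallskip\noindent\emph{The stable manifold of $\sigma$.}
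The orbits in $W^s(\sigma)\setminus\{\sigma\}$ form a circle. Those which meet $R$ are the orbits through $\{0\}\times[-2,2]$, and $H$ takes them to the orbits through a vertical segment of $R'$. The others cross the sphere $S_1$ along an open arc outside $\Pi_1$. This arc ends at the points $\pi(0,\pm2)$, so it lies in the disc $D^0_1$. By the Schoenflies theorem we may choose $k$ on that disc so that the image of the arc is smooth, and continues smoothly the projections of the two ends of the vertical segment. With this choice of $H$, the orbits in $H(W^s(\sigma)\setminus\{\sigma\})$ cross any small transverse sphere around $\omega'$ along a smooth circle.

\smallskip\noindent\emph{The completion.}
There is a smooth function $L$ on $S^3$ which is constant on each chain recurrence class of $X_r$, and has negative derivative along the flow elsewhere \cite{Con,Wilson}. The connecting orbits force $L(\alpha)>L(\Lambda_r)>L(\sigma)>L(\omega^\pm)$. Let $B=\{L\le L_0\}$, with $L(\sigma)<L_0<L(\Lambda_r)$. Every orbit outside $A$ which tends to $A$ crosses $\partial B$ exactly once. Pushing $L$ forward by the flow, we may assume that $B$ is disjoint from $N_r$.

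The orbits tending to $A$ are those which leave every compact subset of $S^3\setminus A$ in the future. So $H$ takes them to the orbits tending to $\omega'$. Let $B'$ be a ball around $\omega'$ with transverse boundary, contained in $H(B\setminus A)\cup\{\omega'\}$. After sliding $H$ along the orbits, away from $N_r$, we have $H(\partial B)=\partial B'$. In particular $\partial B$ is a smooth sphere in $S^3$, and $B$ is a ball.

The circle $C=W^s(\sigma)\cap\partial B$ divides $\partial B$ into two discs, one in the basin of each sink. As $H(C)$ is smooth, there is a diffeomorphism $j\colon\partial B\to\partial B'$ which gives $C$ and these two discs the same images as $H$ does. Glue $B$, with the flow $X_r$, to $\widehat M\setminus\Int B'$ by $j$. Both vector fields are transverse to the boundary, so we obtain a smooth flow $\psi$. It extends $\varphi_{\Mod}$, and the complement of $T^1\overline M_l$ is still a solid torus.

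\smallskip\noindent\emph{The equivalence on $S^3$.}
Outside $B$ we use $H$. We must extend the homeomorphism $\kappa=j^{-1}\circ H$ of $\partial B$ to an equivalence of $X_r|_B$ with itself. For $p\in\partial B$, the points $p$ and $\kappa(p)$ tend to the same singular point, so $L$ takes the same values along their forward orbits. Map the first orbit to the second so as to preserve $L$, and use the identity on $A$.

This is a homeomorphism of $B\setminus A$. Suppose that points of $B\setminus A$ converge to $e\in A$. Any accumulation point $e'$ of their images lies in $A$, and $L(e')=L(e)$. If $e$ is in the basin of one sink, then $e'$ is not in the basin of the other, since the basins are open and preserved. These conditions force $e'=e$. So the map is continuous, and hence a homeomorphism of $B$.

Thus $X_r$ is equivalent to $\psi$. In particular $\psi$ is a flow on the three sphere, and so it is a completion of $\varphi_{\Mod}$. The equivalence also shows that $S^3\setminus\Int N_r$ is a solid torus containing $K_r$.
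\end{proof}

\begin{remark}
The torus $\partial N_r$ is a topological torus in the coordinates of Section~\ref{sec:model}, and a smooth one in the completion. The manifold $\widehat M$ differs from the phase space of $\psi$ by an exchange of balls, so it is a sphere as well. This recovers Ghys's observation that the two boundary orbits of $\varphi_{\Mod}$ are meridians of the trefoil.
\end{remark}

\end{document}
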